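# When can small groups find the wisdom of the crowd? A characterization for all finite opinion spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel and Lee showed that three-person interactions can tightly approximate the generalized median of a strategic population whose opinions form a median graph. We determine all finite metric spaces on which this goal is attainable when opinions are private. The answer is a condition on triangles that can be tested in polynomial time. When it holds, logarithmically many rounds of triads find the *exact* generalized median, sincere voting is a subgame perfect equilibrium at every profile, and the resulting rule is strategyproof. When it fails, there is a prior under which every Bayes–Nash equilibrium of every mechanism without payments stays a constant factor from optimal, however large the population or the groups. The condition holds far beyond median graphs, for example on all Helly graphs. For constrained voting on binary issues, it holds exactly when the constraints form a delta-matroid. The dichotomy extends to arbitrary finite domains of cardinal preferences. We also show that the random token process of Goel and Lee cannot cover the new spaces with any fixed group size.

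## 1. Introduction

Conversation works in small groups, while public decisions concern large populations. Goel and Lee [1] proposed to bridge this gap by composing many small decisions into one large one. Their target is the generalized median, the alternative with the least total distance to the participants' opinions. On median graphs, such as trees and grids, they reach it up to a factor $1+o(1)$ with randomly chosen triads, even when participants are strategic.

Many decisions do not have this geometry. A median graph has no triangle, so it cannot represent even a choice among three mutually equidistant options. Committees, budgets and rankings also fall outside the class. Later work obtains guarantees in general metric spaces by assuming that participants are sincere [4, 5]. This leaves a basic question open: *on which opinion spaces can strategic participants be led to the generalized median at all?*

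We answer this question for every finite space. Call two alternatives *germane* if everyone who has a preference between them holds it with the same intensity. Call them *critical* if some population makes them its only two generalized medians. A space is *majoritarian* if every critical pair is germane. Our findings are as follows.

- **Outside majoritarian spaces, nothing works.** Under a suitable prior, no equilibrium of any mechanism tightly approximates the generalized median. The mechanism may randomize, know the prior, and convene groups of any size.
- **On majoritarian spaces, triads find the exact optimum.** An amendment procedure finishes in $\lfloor\log_2N\rfloor+1$ rounds, where $N$ is the number of alternatives. Sincere voting is an equilibrium whatever opinions the others hold.
- **Enlarging the random groups of [1] is not enough.** For every $k$, there is a majoritarian graph on which their token process fails with groups of size $k$. This holds for every group rule that stays within the convex hull of its members, even with sincere participants.

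The first two results leave no middle ground. If the optimum can be approached in Bayesian equilibrium under every prior, then it can be attained exactly, deterministically and in dominant strategies.

Three points delimit these results. Opinions are private in our model, whereas the equilibrium strategies in [1] refer to the opinions of the other group members. Our procedure needs a moderator who knows the space, though not anyone's opinion. Finally, the constant in the impossibility theorem depends on the space.

## 2. Model

### 2.1 Opinions and the generalized median

An *opinion space* is a finite metric space $(X,d)$ of possible opinions, together with a set $A\subseteq X$ of $N\ge2$ alternatives. A connected graph gives such a space, with $X=A$ its vertex set and $d$ its shortest-path distance. There are $n$ participants, with opinions $x_1,\dots,x_n\in X$ that need not be distinct. Participant $i$ has utility $-d(x_i,y)$ for outcome $y$.

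For a weight vector $w\in\mathbb R_{\ge0}^X$, define
$$D_w(y)=\sum_{x\in X}w(x)\,d(x,y),\qquad \operatorname{Med}(w)=\arg\min_{y\in A}D_w(y).$$
We call $w$ *positive* if all its entries are positive, and write $e_x$ for a unit weight at $x$. For the actual population $w=\sum_ie_{x_i}$, we write $D$ for $D_w$ and $x^*$ for a generalized median. The outcome of a process is denoted $\hat x$. A point $z$ is *between* $a$ and $b$ if $d(a,z)+d(z,b)=d(a,b)$.

### 2.2 Germane pairs and majoritarian spaces

The intensity with which opinion $x$ prefers $a$ to $b$ is
$$\delta_{ab}(x)=d(x,b)-d(x,a).$$

**Definition 2.1.** Let $a,b$ be distinct alternatives.

- The pair is *germane* if $\delta_{ab}$ takes at most one positive value and at most one negative value on $X$.
- The pair is *critical* if $\operatorname{Med}(w)=\{a,b\}$ for some positive $w$. In this case $b$ is an *amendment* of $a$.

The space is *majoritarian* if every critical pair is germane.

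Since $a$ and $b$ are themselves possible opinions, a pair is germane exactly when
$$\delta_{ab}(x)\in\{-d(a,b),\,0,\,d(a,b)\}\quad\text{for all }x\in X.$$
This is a condition on triads. Either $x$ is indifferent, or the alternative she prefers lies between her and the other one, and so is the unique generalized median of $\{x,a,b\}$.

For distinct alternatives $q,z$, define the *margin*
$$M_w(q,z)=\frac{D_w(q)-D_w(z)}{d(q,z)}.$$
For a germane pair this is a vote count: the weight preferring $z$ minus the weight preferring $q$.

### 2.3 Decision-making with strategic participants

A *mechanism* is any game without payments whose outcome is an alternative. It may include chance moves and arbitrary communication. Participants maximize expected utility. As in [1], a game that never ends gives utility $-\infty$. In the Bayesian setting, each participant initially knows only her own opinion and a common prior. A rule mapping reported opinions to an outcome is *strategyproof* if truthful reporting is a dominant strategy.

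**Theorem 2.2 (Main theorem).** *Fix an opinion space.*

1. *If it is majoritarian, then for every $n$ there is a deterministic triadic process that elects an exact generalized median within $\lfloor\log_2N\rfloor+1$ rounds under sincere voting. Sincere voting is a subgame perfect equilibrium at every profile. The induced rule is anonymous and strategyproof.*
2. *Otherwise, there is an $\varepsilon>0$ such that, for every large $n$, there is a prior under which every Bayes–Nash equilibrium of every mechanism has $\mathbb E[D(\hat x)]\ge(1+\varepsilon)\,\mathbb E[D(x^*)]$.*

## 3. Outline

Section 4 reviews earlier work, and Section 5 shows the limits of the token process. Section 6 gives the second part of the main theorem. Sections 7 and 8 give the first part, treating sincere and strategic participants in turn. Section 9 identifies majoritarian spaces among familiar examples. Supporting lemmas and longer proofs are in the appendix.

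## 4. Related Work

Several papers continue the program of [1]. Fain et al. [2] obtain distortion $1.208$ on median graphs through sequential bargaining, and Goyal et al. [3] obtain $1.66$ for budgets. In general metrics, Caragiannis et al. [4] study the median of a random panel. Goel, Goyal and Munagala [5] obtain distortion $1+\Theta(1/k)$ from groups of size $k$. Both of these general results assume that groups report sincerely.

Optimal strategyproof rules are known for the line [6], trees [7], median spaces [8] and budgets with $\ell_1$ costs [9, 10]. On the negative side, deterministic strategyproof onto rules are dictatorial on continuous cycles [11] and nearly so on long discrete cycles [12]. For randomized rules, there are computed lower bounds on particular networks with few agents [13, 14]. Manipulation under Hamming and Kendall distances is studied in [15, 16]. We know of no earlier characterization covering all finite metric spaces, even for exact deterministic rules. With commonly known opinions the problem is different, because very general approximate implementation is then possible [17].

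The closest structural work concerns sincere voters. Bandelt and Chepoi [18] characterized the graphs whose median sets are always connected, showing that these are the graphs where local medians are global. Balakrishnan, Changat and Mulder [19] showed that these are also exactly the graphs where plurality moves along edges always find the median set. Bénéteau et al. [20] extended the theory to powers of graphs. We show that a related condition, which is weaker on graphs, governs incentives.

We borrow several ideas. Germaneness as a restriction that stabilizes majority rule comes from Shepsle [21]. Our choice of drafts is the graph binary search of Emamjomeh-Zadeh, Kempe and Singhal [22]. Lemma A.1 is a parametric linear programming argument in the style of Gass and Saaty [23]. The sampling bound follows Indyk [24]. The interpolation step in Appendix B is a version of the classical description of vector fields tangent to the braid arrangement [25].

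## 5. Larger random groups do not rescue the token process

Consider the process of [1] with groups of size $k$. One token starts at each participant's opinion. At each step, $k$ tokens are drawn uniformly with replacement. A fixed, possibly randomized rule $g$ maps their locations to a vertex, and the drawn tokens move there. The process ends when all tokens agree.

Call $g$ *tight* on a graph if, for each $\varepsilon>0$, the probability of ending with $D(\hat x)\le(1+\varepsilon)D(x^*)$ tends to $1$ as $n\to\infty$, uniformly over profiles. We require only that $g$ choose within the convex hull of its inputs. This is the first half of the local consistency axiom of [1].

**Theorem 5.1.** *For every $k\ge2$, there is a majoritarian graph with $(k+1)(k+2)$ vertices on which no such rule for groups of size $k$ is tight.*

*Proof.* See Appendix B. ∎

The graph is a line on which every position comes in $k+1$ variants. Tightness forces the drift of the process to be tangent to the boundary between any two adjacent medians. The drift is a polynomial of degree $k$, and these constraints reduce the rule to random dictatorship along an edge at the end of the line.

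## 6. No process is tight outside majoritarian spaces

**Theorem 6.1.** *Suppose the space is not majoritarian. Then there are $\varepsilon>0$, an integer $n_0$, and a random distribution $\mu$ on $X$ with the following property. If $n\ge n_0$ opinions are drawn independently from $\mu$, then every Bayes–Nash equilibrium of every mechanism satisfies*
$$\mathbb E[D(\hat x)]\ge(1+\varepsilon)\,\mathbb E[D(x^*)].$$
*The law of $\mu$ is common knowledge, but its realization is not observed.*

*Proof.* See Appendix C. ∎

The idea is that some critical pair has a mild supporter and a strong supporter on the same side. Near a tie, an accurate mechanism must respond when mild supporters are replaced by strong ones. A mild supporter then gains by imitating a strong one. Each individual has only a small influence, so the prior is designed to make the $n$ individual incentive constraints add up to a statement about the whole population.

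Truthful reporting is a Bayes–Nash equilibrium of any strategyproof rule. The theorem therefore also bounds the worst-case ratio of every randomized strategyproof rule away from $1$.

## 7. $O(\log N)$ rounds of triads find the exact generalized median

In this section and in Section 8.1, the space is majoritarian.

### 7.1 Breaking ties

Call a positive $w$ *generic* if $D_w$ takes distinct values on $A$ and, for each $q$, the margins $M_w(q,z)$ with $z\ne q$ are distinct. The non-generic positive weights lie on finitely many hyperplanes (Lemma A.3). By avoiding countably many translates of these hyperplanes, we can fix a positive $\theta$ of total weight less than $1$ such that $w+\theta$ is generic for every nonnegative integer vector $w$. One may think of $\theta$ as the moderator's casting vote.

For such an integer vector $w$, let $y(w)$ be the unique median of $w+\theta$.

**Lemma 7.1.** $y(w)\in\operatorname{Med}(w)$.

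*Proof.* Let $z$ be an amendment of $q=y(w)$. Then $M_{w+\theta}(q,z)<0$ and $|M_\theta(q,z)|<1$, so $M_w(q,z)<1$. This margin is a vote count and hence an integer, so it is at most $0$. Now apply Lemma A.5 with $s=0$. ∎

### 7.2 The triadic amendment process

Give participant $i$ an integer voting weight $\omega_i\ge0$, equal to $1$ unless stated otherwise. Put $w=\sum_i\omega_ie_{x_i}$. The moderator keeps a set $C$ of live alternatives, initially $A$, and repeats the following round.

- *(Draft)* Choose a draft $q\in A$ minimizing $\sum_{c\in C}d(c,q)$, with ties broken by a fixed order.
- *(Triads)* For each amendment $z$ of $q$, each participant of positive weight meets an advocate of $q$ and an advocate of $z$. The advocates' votes are fixed by their roles and cancel. She votes for $q$, votes for $z$, or abstains. All votes remain sealed until the round ends.
- *(Count)* The *score* of $z$ is its weighted votes, minus those for $q$ against it, plus $M_\theta(q,z)$.
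- *(Adopt)* If no score is positive, adopt $q$.
- *(Update)* Otherwise let $z$ have the highest score, with ties broken by a fixed order. Replace $C$ by $\{c\in C:d(c,z)<d(c,q)\}$. If this set is empty, reset $C$ to $A$.

A participant is *sincere* if she always votes for the closer alternative and abstains when indifferent. Each triad thus elicits one ordinal comparison. Let $\Delta$ be the largest number of amendments of any alternative. In a graph with connected median sets, $\Delta$ is at most the maximum degree.

### 7.3 Scalability theorem

**Theorem 7.2.** *Under sincere voting, the process adopts $y(w)$ within $L=\lfloor\log_2N\rfloor+1$ rounds. Each participant decides at most $\Delta L$ triads. Started from any other nonempty live set, the process adopts $y(w)$ within $2L$ rounds.*

*Proof.* Sincere scores equal $M_{w+\theta}(q,z)$. If $q=y(w)$, they are all negative and $q$ is adopted. If $q\ne y(w)$, Lemma A.4 shows that the leading amendment $z$ has positive score and lies between $q$ and $y(w)$. So only $y(w)$ can be adopted, and once $y(w)$ is live it stays live.

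The draft is a median of $C$, and $\{q,z\}$ is germane. Hence at least as many members of $C$ prefer $q$ as prefer $z$. An update therefore keeps at most half of $C$. Starting from $A$, either the process has stopped or $C=\{y(w)\}$ after $L-1$ updates. In the latter case the next draft is $y(w)$.

From any other live set, the same halving gives an adoption or a reset within $L$ rounds. ∎

The process also accommodates opinions that change between rounds, a concern raised in [1]. Under sincere voting, the adopted draft is an exact median of the opinions held in the *final* round. Adoption occurs within $2L$ rounds of the last change.

If an approximation is enough, the number of triads need not depend on $n$.

**Corollary 7.3.** *Let $0<\varepsilon,\eta<1$. Sample $m=\lceil18\varepsilon^{-2}\ln(N/\eta)\rceil$ participants with replacement, and let $\omega_i$ be the number of times $i$ is drawn. Under sincere voting, the process uses at most $m\Delta L$ triads, and $D(\hat x)\le(1+\varepsilon)D(x^*)$ with probability at least $1-\eta$.*

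*Proof.* Suppose $D(y)>(1+\varepsilon)D(x^*)$. The triangle inequality gives $n\,d(x^*,y)\le D(x^*)+D(y)$. For a random participant, $\delta_{x^*y}(x_i)/d(x^*,y)$ therefore lies in $[-1,1]$ and has mean at least $\varepsilon/(2+\varepsilon)\ge\varepsilon/3$. By Hoeffding's inequality, $y$ is a median of the sample with probability at most $e^{-m\varepsilon^2/18}$. Take a union bound over $y$. ∎

## 8. The amendment process withstands strategic agents

### 8.1 Sincere voting is an equilibrium

**Theorem 8.1.** *For any fixed voting weights, the rule $y(w)$ is strategyproof. At every profile, sincere voting is a subgame perfect equilibrium of the amendment process.*

*Proof.* Fix participant $i$ and let $u=\theta+\sum_{j\ne i}\omega_je_{x_j}$. Lemma A.2 says that the median of $u+\omega_ie_{x_i}$ is at least as close to $x_i$ as the median of $u+\omega_ie_{x'}$, for every $x'$. This is strategyproofness.

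In the process, $i$ has further deviations, since her votes need not be consistent with any opinion. Votes are sealed, so subgames begin only at the start of a round. From any such point, sincere play ends at $y(w)$ by Theorem 7.2.

Suppose $i$ alone deviates. She does not gain if the process runs forever, so suppose that it adopts $q$. In the final round, replace all her votes by votes for $q$. This can only lower the scores, so they remain nonpositive. The new votes are the sincere votes of opinion $q$. Thus $M_{u+\omega_ie_q}(q,z)\le0$ for every amendment $z$.

The weight $u+\omega_ie_q$ is generic, so Lemma A.4 shows that $q$ is its median. Lemma A.2 now gives $d(x_i,y(w))\le d(x_i,q)$. ∎

With unit weights the rule is anonymous, and the proof of Theorem 2.2 is complete. Small coalitions can do only limited damage to the adopted outcome.

**Corollary 8.2.** *With unit weights, suppose that $b<n/2$ participants vote arbitrarily and the rest are sincere. Any adopted draft $q$ satisfies $D(q)\le\frac{n+2b}{n-2b}D(x^*)$.*

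*Proof.* Every recorded vote margin in the final round is an integer less than $1$. Hence every amendment has true margin at most $2b$. Lemma A.5 gives
$$D(q)-D(x^*)\le2b\,d(q,x^*)\le\frac{2b}{n}\bigl(D(q)+D(x^*)\bigr).\qquad∎$$

### 8.2 Preferences that do not come from a metric

Let $X$ now be any finite set of types, $A$ any finite set of alternatives, and $d(x,y)\ge0$ arbitrary costs. Assume that no cost vector $d(\cdot,y)$ is a convex combination of the others. This loses nothing, since such an alternative can be replaced by a lottery. Definition 2.1 applies as written.

**Theorem 8.3.** *If every critical pair is germane, then for every $n$ some deterministic, anonymous, strategyproof rule minimizes total cost. Otherwise the conclusion of Theorem 6.1 holds.*

*Proof.* The cost vectors are distinct and no three are collinear, which is all that Lemmas A.1 and A.2 use about the metric. Given $n$, choose a positive $\theta$ that is small enough and avoids finitely many hyperplanes, so that for each $n$-person profile $w$, the weight $w+\theta$ has a unique median and this median lies in $\operatorname{Med}(w)$. Selecting it is strategyproof by Lemma A.2. For the converse, Appendix C uses no property of a metric. ∎

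## 9. Many familiar spaces are majoritarian

A pair $\{a,b\}$ is critical exactly when the system
$$w\ge1,\qquad D_w(a)=D_w(b),\qquad D_w(z)\ge D_w(a)+1\quad(z\in A\setminus\{a,b\})$$
is feasible. For a rational distance matrix, the majoritarian property can therefore be tested with $O(N^2)$ linear programs.

The dual criterion has a deliberative meaning. A *compromise* for $\{a,b\}$ is a lottery on $A\setminus\{a,b\}$ that every opinion weakly prefers to one common lottery on $\{a,b\}$. A pair is critical exactly when it has no compromise (Lemma D.1). So **a space is majoritarian exactly when every two alternatives are germane or admit a compromise.**

**Theorem 9.1.**

1. *A graph is majoritarian if and only if every critical pair $\{a,b\}$ is either an edge, or is at distance $2$ with $d(x,a)\equiv d(x,b)\pmod 2$ for all $x$.*
2. *Median graphs, weakly median graphs, Helly graphs, matroid basis graphs, benzenoids and bipartite absolute retracts are majoritarian. Graphs of finite girth at least $7$ are not.*
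3. *Let $X=\{0,1\}^r$ with Hamming distance. A feasible set $A\subseteq X$ gives a majoritarian space if and only if it is a delta-matroid.*
4. *Divisions of an integer budget among projects, with $\ell_1$ distance, form a majoritarian space.*
5. *Rankings of $r\ge2$ items, with Kendall distance, form a majoritarian space if and only if $r\le3$.*

*Proof.* See Appendix D. ∎

A graph is Helly if every family of pairwise intersecting balls has a common vertex. Every finite connected graph is an isometric subgraph of a finite Helly graph (see [20]). Thus any graph of opinions becomes majoritarian once suitable alternatives are added.

Part 5 strengthens the known manipulability of the Kemeny rule [16]. With four or more items, no mechanism approaches the Kemeny optimum in equilibrium under all priors.

## 10. Concluding Discussion

The obstacle to finding the generalized median with strategic participants is a close contest in which supporters of the same side care by different amounts. Where no such contest can arise, ordinal votes in triads find the exact optimum. Where one can, larger groups and longer discussions do not help. Adding compromise alternatives can remove the obstacle, which suggests a precise role for the creative side of deliberation.

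We leave open the best achievable ratio on a given non-majoritarian space, and the exact class of graphs on which the unmoderated token process is tight. Our process tolerates changes of opinion, but the incentives to disclose the information that causes those changes remain to be studied.

# APPENDIX

## A. Lemmas for Sections 7 and 8

**Lemma A.1.** *In any opinion space, let $w,w'$ be positive weights with unique medians $y,y'$. Then there is a sequence $y=z_0,\dots,z_r=y'$, with $r\ge0$, in which consecutive pairs are critical and $h=D_{w'}-D_w$ strictly decreases.*

*Proof.* The vectors $d(\cdot,z)$, for $z\in A$, are distinct. No three are collinear, because the middle one, say that of $z$, would express $d(z,z)=0$ as an average of positive numbers. So the weights at which three given alternatives tie lie in a subspace of codimension two.

Adding the same small vector to $w$ and $w'$ preserves positivity and changes neither $h$ nor the two medians. For almost every such vector, the segment from $w$ to $w'$ avoids all these subspaces, and $D_w$ takes distinct values on $A$. Assume that this holds.

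Along the segment, the costs are the distinct affine functions $t\mapsto D_w(z)+t\,h(z)$. At each breakpoint of their lower envelope, exactly two alternatives are minimal, so they form a critical pair. The one that takes over has the smaller slope. List the alternatives in the order in which they appear on the envelope. ∎

**Lemma A.2.** *In a majoritarian space, let $u$ be positive and $\lambda\ge0$. If $u+\lambda e_x$ and $u+\lambda e_{x'}$ have unique medians $y$ and $y'$, then $d(x,y)\le d(x,y')$.*

*Proof.* We may assume $\lambda>0$. Apply Lemma A.1 from $u+\lambda e_{x'}$ to $u+\lambda e_x$, so that $h=\lambda\bigl(d(x,\cdot)-d(x',\cdot)\bigr)$. Each step from $a$ to $b$ then satisfies
$$\delta_{ab}(x)<\delta_{ab}(x').$$
The pair is germane, so these two numbers cannot both be positive. Hence $\delta_{ab}(x)\le0$. The distance to $x$ therefore never increases on the way from $y'$ to $y$. ∎

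**Lemma A.3.** *The non-generic positive weights lie on finitely many hyperplanes.*

*Proof.* The linear forms $w\mapsto D_w(z)$ are distinct. Suppose that $w\mapsto M_w(q,z)$ and $w\mapsto M_w(q,z')$ coincide, where $z\ne z'$. Evaluating at $e_z$ gives $d(q,z)=d(q,z')+d(z',z)$, so $d(q,z)>d(q,z')$. Evaluating at $e_{z'}$ gives the reverse inequality, a contradiction. So each equality excluded by genericity is a nontrivial linear equation. ∎

**Lemma A.4.** *In a majoritarian space, let $w$ be generic with median $y$, and let $q\in A\setminus\{y\}$. Let $z$ maximize $M_w(q,z)$ over all of $A\setminus\{q\}$. Then $z$ is an amendment of $q$, has positive margin, and lies between $q$ and $y$.*

*Proof.* Put $s=M_w(q,z)\ge M_w(q,y)>0$. For every $z'\ne q$,
$$D_{w+te_q}(z')-D_{w+te_q}(q)=d(q,z')\bigl(t-M_w(q,z')\bigr).$$
At $t=s$ the median set is exactly $\{q,z\}$, so this pair is critical. For a positive $t$ slightly below $s$, the unique median is $z$.

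Apply Lemma A.1 from $w+te_q$ to $w$, where $h=-t\,d(q,\cdot)$. We obtain $z=z_0,\dots,z_r=y$ with $d(q,z_j)$ strictly increasing. Consecutive pairs are germane and $q\in X$, so the $j$-th increase equals $d(z_{j-1},z_j)$. Summing gives $d(q,y)\ge d(q,z)+d(z,y)$, and the triangle inequality gives equality. ∎

**Lemma A.5.** *In a majoritarian space, let $w\ge0$ and $s\ge0$. If $M_w(q,z)\le s$ for every amendment $z$ of $q$, then $M_w(q,z)\le s$ for every alternative $z\ne q$.*

*Proof.* Consider $\max\{0,\max_zM_w(q,z)\}$. For generic $w$, its value is the same whether $z$ ranges over amendments or over all other alternatives. Indeed, both values are $0$ if $q$ is the median, and otherwise Lemma A.4 applies. Both expressions are continuous in $w$, and generic weights are dense. ∎

## B. Proof of Theorem 5.1

Take layers $K_0,\dots,K_{k+1}$ of $k+1$ vertices each. Join two vertices if they lie in the same layer or in consecutive layers. Every ball is a single vertex or a union of consecutive layers, so the graph is Helly. It is majoritarian by Theorem 9.1.

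Suppose $g$ is tight. Let $\Gamma(\mu)$ be the law of its output on $k$ independent draws from $\mu$. We regard the coordinates of $\Gamma$ as homogeneous polynomials of degree $k$ in $\mu$. For each vertex $x$, define the polynomials
$$Q_x(\mu)=D_\mu(x),\qquad P_x(\mu)=D_{\Gamma(\mu)}(x).$$

*Step 1: for every edge $ab$, the form $\ell=Q_b-Q_a$ divides $P_b-P_a$.*

Edges are critical by Lemma D.1. Let $\mu$ be a positive probability vector with $\operatorname{Med}(\mu)=\{a,b\}$, so that $\ell(\mu)=0$. We claim that $\ell(\Gamma(\mu))=0$. If not, we may assume that it is negative by exchanging $a$ and $b$.

When the token distribution is $\nu$, one step changes $\ell$ by at most $2k/n$. The expected change is
$$\frac kn\bigl(\ell(\Gamma(\nu))-\ell(\nu)\bigr)+O(n^{-2}),$$
where the error accounts for a token being drawn twice. Hence there are $c>0$ and a neighborhood $U$ of $\mu$ with two properties. For large $n$, the expected change is at most $-c/n$ throughout $U$. Also, throughout $U$, every other vertex costs at least $c$ more than both $a$ and $b$.

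For a small fixed $\eta>0$, start within distance $O(\eta)$ of $\mu$, with $\ell=c\eta/3+o(1)$. During the first $\lfloor\eta n\rfloor$ steps the distribution moves by $O(\eta)$, so it stays in $U$. By Azuma's inequality, $\ell\le-c\eta/3$ after these steps with probability $1-o(1)$.

At the start, $a$ is the unique median by a constant gap, so tightness makes $a$ the winner with probability $1-o(1)$. After these steps, $b$ is the unique median by a constant gap. The Markov property and tightness then make $b$ the winner with probability $1-o(1)$. This contradiction proves the claim.

By homogeneity, $P_b-P_a$ vanishes on a nonempty open subset of the hyperplane $\ell=0$. It is therefore divisible by $\ell$.

*Step 2: there is a polynomial $f(\mu,t)$, of degree at most $k$ in $t$, such that $P_x(\mu)=f(\mu,Q_x(\mu))$ for all $x$.*

For a clique $S$, form the divided difference
$$[S]=\sum_{x\in S}\frac{P_x}{\prod_{z\in S\setminus\{x\}}(Q_x-Q_z)}.$$
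Different pairs in $S$ give non-proportional forms $Q_x-Q_z$, since on weights supported in $S$ these forms equal $\mu(z)-\mu(x)$. So $[S]$ has at most a simple pole along each hyperplane $Q_x=Q_z$. Only the terms for $x$ and $z$ contribute to it. Their residues cancel, because $P_x=P_z$ on this hyperplane by Step 1.

Thus $[S]$ is a polynomial. It is homogeneous of degree $k-|S|+1$, so it is zero when $|S|=k+2$.

Let $f$ be the Newton interpolant of the $k+1$ pairs $(Q_x,P_x)$ with $x\in K_0$. Its coefficients are polynomials in $\mu$, because all the divided differences are. For $z\in K_1$, the identity $[K_0\cup\{z\}]=0$ says that $P_z=f(\mu,Q_z)$. So $f$ is also the interpolant on $K_1$, which is unique over the field $\mathbb R(\mu)$. Repeating this argument along the layers proves the claim.

*Step 3: the process fails on an edge of $K_0$.*

Let $\mu$ be a probability vector supported on two vertices $a,b\in K_0$. The set $\{a,b\}$ is convex, so $\Gamma(\mu)$ is supported on it too. For $z\in K_j$ with $1\le j\le k+1$, we get $P_z(\mu)=Q_z(\mu)=j$. Hence $f(\mu,t)=t$ at $k+1$ values of $t$, and therefore for all $t$. In particular $P_a(\mu)=Q_a(\mu)$, which says that $\Gamma(\mu)(b)=\mu(b)$.

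Let $g_j$ be the probability of output $b$ when the input consists of $j$ copies of $b$ and $k-j$ copies of $a$, in random order. We have shown that
$$\sum_j\binom kj p^j(1-p)^{k-j}g_j=p\qquad\text{for all }p\in[0,1].$$
The polynomials $p^j(1-p)^{k-j}$ are linearly independent, so $g_j=j/k$.

The draws are exchangeable. On $\{a,b\}$, the process therefore has the same law as the one in which each group copies a uniformly random draw. Given the set of tokens drawn, the copied token is uniform in that set. So the number of tokens at $a$ is a bounded martingale.

Start with $\lceil2n/3\rceil$ tokens at $a$ and the rest at $b$. Then $a$ wins with probability at most $2/3+o(1)$, while $D(b)\ge2D(a)$. This contradicts tightness. ∎

## C. Proof of Theorem 6.1

*The prior.* Let $\{a,b\}$ be critical but not germane. After exchanging $a$ and $b$ if necessary, there are opinions $x,x'$ with $0<\delta_{ab}(x)<\delta_{ab}(x')$. Put
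$$\gamma=\delta_{ab}(x),\qquad\kappa=\delta_{ab}(x')-\gamma,\qquad R=\max_{v\in X,\,y\in A}d(v,y).$$

Choose a positive probability vector $\mu_0$ with $\operatorname{Med}(\mu_0)=\{a,b\}$. Let $\mu_t=\mu_0+t(e_{x'}-e_x)$, so that
$$D_{\mu_t}(b)-D_{\mu_t}(a)=\kappa t.$$
Fix $\tau>0$ small enough that the following hold for $0<|t|\le\tau$:

- The vector $\mu_t$ is positive.
- Its unique median is $a$ if $t>0$, and $b$ if $t<0$.
- Every other alternative costs at least $\kappa|t|$ more than this median.

Draw $t\in[-\tau,\tau]$ with density
$$\pi(t)=\frac{\tau-|t|}{Z\,\mu_t(x)},$$
where $Z$ is the normalizing constant. Then draw the opinions independently from $\mu_t$. A participant with opinion $x$ has posterior density proportional to $\tau-|t|$.

*Summing the incentive constraints.* Fix $n$, a mechanism and an equilibrium. Every profile has positive probability. We may thus assume that play ends almost surely at every profile, since otherwise the expected cost is infinite.

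Let $u(t)=\mathbb E[d(x,\hat x)\mid t]$. Let $U_i(v,t)$ be the same expectation when $i$ plays the equilibrium strategy of opinion $v$ and the other opinions are drawn from $\mu_t$. The function $u$ is a polynomial in $t$, and the product rule gives
$$u'(t)=\sum_{i=1}^n\bigl(U_i(x',t)-U_i(x,t)\bigr).$$

A participant with opinion $x$ cannot gain by playing the strategy of $x'$. So each summand has a nonnegative integral against $\tau-|t|$. Summing over $i$ and integrating by parts,
$$0\le\int_{-\tau}^{\tau}(\tau-|t|)\,u'(t)\,dt=\int_0^\tau\bigl(u(t)-u(-t)\bigr)\,dt.\tag{1}$$

*Errors are frequent.* Let $p(t)=\Pr[\hat x\notin\operatorname{Med}(\mu_t)\mid t]$. For $t>0$,
$$u(t)\le d(x,a)+R\,p(t),\qquad u(-t)\ge d(x,b)-R\,p(-t).$$
Substituting into (1) gives $\int_{-\tau}^\tau p(t)\,dt\ge\gamma\tau/R$.

Put $\rho=\gamma\tau/(8R)$ and $J=\{t:\rho\le|t|\le\tau-\rho\}$. The complement of $J$ in $[-\tau,\tau]$ has length $4\rho$, so $\int_Jp\ge4\rho$. On $J$ we have $|t|\ge\rho$ and $\pi(t)\ge\rho/Z$. Therefore
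$$\mathbb E\Bigl[D_{\mu_t}(\hat x)-\min_yD_{\mu_t}(y)\Bigr]\ge\int_J\kappa|t|\,p(t)\,\pi(t)\,dt\ge\frac{4\kappa\rho^3}{Z}=:\varepsilon_0.$$
This constant does not depend on $n$, the mechanism or the equilibrium.

*Passing to the realized population.* Given $t$, each $D(y)/n$ is an average of $n$ independent variables in $[0,R]$ with mean $D_{\mu_t}(y)$. Hence
$$\mathbb E\max_{y\in A}\bigl|D(y)/n-D_{\mu_t}(y)\bigr|\le NR/\sqrt n.$$
For $n\ge(4NR/\varepsilon_0)^2$, it follows that
$$\mathbb E[D(\hat x)-D(x^*)]\ge n\bigl(\varepsilon_0-2NR/\sqrt n\bigr)\ge n\varepsilon_0/2.$$
Since $D(x^*)\le nR$, the theorem holds with $\varepsilon=\varepsilon_0/(2R)$. ∎

## D. Proof of Theorem 9.1

The following duality is in the spirit of the linear programming criteria in [18, 20].

**Lemma D.1.** *A pair $\{a,b\}$ is critical if and only if it has no compromise. Every compromise is supported on points between $a$ and $b$.*

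*Proof.* Suppose $p$ is a compromise. Then for some $\lambda\in[0,1]$,
$$\mathbb E_{z\sim p}\,d(x,z)\le\lambda d(x,a)+(1-\lambda)d(x,b)\qquad\text{for all }x\in X.$$
Summing these inequalities with weights $w$ shows that $\operatorname{Med}(w)\ne\{a,b\}$. Adding the inequalities for $x=a$ and $x=b$ shows that $p$ is supported between $a$ and $b$.

Suppose there is no compromise. The minimax theorem gives a probability vector $w$ such that $D_w(z)>\max\{D_w(a),D_w(b)\}$ for every other alternative $z$. (This is vacuous if $N=2$.) The inequalities are strict, so we can make $w$ positive. If, say, $D_w(a)<D_w(b)$, add weight at $b$ until the two tie. This leaves the cost of $b$ unchanged and raises all other costs. The median set is then $\{a,b\}$. ∎

*Part 1.* Every edge is germane. Suppose $d(a,b)=h\ge2$. The neighbor of $a$ on a shortest path to $b$ has $\delta_{ab}=h-2$, so germaneness forces $h=2$. At distance $2$, germaneness says exactly that $\delta_{ab}$ is always even.

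*Part 2.* In median, weakly median, Helly and matroid basis graphs, every median set induces a connected subgraph [18]. So every critical pair is an edge. In benzenoids and bipartite absolute retracts, every median set is connected in the square of the graph [20]. So critical pairs have distance at most $2$, and the parity condition holds because these graphs are bipartite.

Now suppose the girth is finite and at least $7$. Take consecutive vertices $a,v,v',b$ on a shortest cycle. This cycle is isometric, and $v,v'$ are the only vertices strictly between $a$ and $b$.

- If the cycle has length $2h+1$, the vertex opposite the edge $vv'$ has distances $(h-1,h,h,h-1)$ to $a,v,v',b$.
- If it has length $2h$, the two vertices opposite $v$ and $v'$ have total distances $(2h-3,2h-1,2h-1,2h-3)$.

In both cases no lottery on $\{v,v'\}$ is a compromise. So $\{a,b\}$ is a critical pair at distance $3$, and Part 1 applies.

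*Part 3.* For Hamming distance,
$$D_w(y)=\text{const}+\sum_jy_j\sum_xw(x)(1-2x_j).$$
The vectors $(1-2x_j)_j$, for $x\in X$, span $\mathbb R^r$ and sum to zero. Hence every linear function of $y$ arises from a positive $w$. The critical pairs are therefore the edges of the polytope $\operatorname{conv}(A)$.

As in Part 1, a pair is germane exactly when its Hamming distance is at most $2$. By the Gelfand–Serganova theorem [26], a nonempty $A\subseteq\{0,1\}^r$ is a delta-matroid exactly when the endpoints of every edge of $\operatorname{conv}(A)$ differ in at most two coordinates.

*Part 4.* Two budgets that differ by moving one unit are at distance $2$ and have $\delta_{ab}\in\{0,\pm2\}$, so they are germane. For any other pair, choose projects $i,j$ with $a_i>b_i$ and $a_j<b_j$. Obtain $z$ from $a$ by moving one unit from $i$ to $j$. Obtain $z'$ from $b$ by the reverse move. Both are feasible, and neither equals $a$ or $b$. Convexity of the absolute value gives
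$$d(x,z)+d(x,z')\le d(x,a)+d(x,b)\qquad\text{for all }x.$$
So the even lottery on $z,z'$ is a compromise.

*Part 5.* For $r=2$ the space is an edge. For $r=3$ it is a hexagon. There, pairs at distance at most $2$ are germane, and an antipodal pair has the even lottery on another antipodal pair as a compromise.

For $r\ge4$, encode a ranking by its $\binom r2$ pairwise comparisons, so that Kendall distance is Hamming distance. The associated sign vectors sum to zero. They also span, because swapping two adjacent items changes just one coordinate. As in Part 3, the critical pairs are the edges of the convex hull.

The rankings that keep items $2,\dots,r$ in order form a face of this polytope. This face is a simplex, with one vertex for each position of item $1$. The rankings that put item $1$ first and fourth therefore form a critical pair. Their distance is $3$, so the space is not majoritarian by Part 1. ∎
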